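\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Rk}[theorem]{Remark}
\newtheorem{Step}{Step}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\db}{\overline\partial}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Commuting operators with nuclear imaginary parts]{A Cayley--Hamilton theorem for commuting dissipative operators with nuclear imaginary parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liv\v{s}ic discovered that commuting operators with imaginary parts of finite rank generically live on a real algebraic curve. We find the counterpart of this theorem in the trace class. For any number of commuting dissipative operators with nuclear imaginary parts, irreducible in a Hilbert or Pontryagin space, the space is spanned by root vectors and by invariant subspaces whose joint spectra lie on operator Lipschitz curves. This includes the singular spectrum. We also characterize the absolutely continuous joint spectra which occur, in terms of the Besov class $B^1_{1,1}$. Finally, we show that the theorem fails in every larger symmetrically normed ideal.
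\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we study what becomes of the discriminant curve of commuting non-selfadjoint operators when their imaginary parts have infinite rank. We begin with a single operator. If $A$ is dissipative and $A-A^*=i\Phi^*\Phi$, then
\begin{equation}\label{Theta}
\Theta(z)=I+i\Phi(A^*-z)^{-1}\Phi^*
\end{equation}
is a Schur function in the upper half-plane $\C_+$. Its inverse is the transfer function of the system $if'+Af=\Phi^*u$, $v=u-i\Phi f$. Since the work of Liv\v{s}ic \cite{L1}, the natural setting for the spectral analysis of $A$ has been that of a nuclear (that is, trace class) imaginary part, where $\Theta$ has a determinant; see \cite{GK,NF}.

For two commuting operators the basic result is Liv\v{s}ic's generalized Cayley--Hamilton theorem. If the imaginary parts have finite rank, the pair can be embedded in a vessel, and on the principal subspace it is annihilated by
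\begin{equation}\label{disc}
\det(\lambda_1\sigma_2-\lambda_2\sigma_1+\gamma).
\end{equation}
Unless this polynomial vanishes identically, the joint spectrum lies on a real algebraic curve. The models, the function theory on Riemann surfaces and the frequency analysis of overdetermined $2D$ systems rest on this fact \cite{KLMV,LW,Vi}. Alpay, Pinhas and Vinnikov \cite{APV} carried the theory over to Pontryagin spaces, again for two operators and a finite dimensional outer space. For contractions with finite defects, the analogous curves are the distinguished varieties \cite{AM,DS}.

Vessels with an infinite dimensional outer space have been used to construct dilations \cite{SV}. However, \eqref{disc} then has no meaning, even for nuclear imaginary parts, since the pencil need not be Fredholm and may have continuous spectrum. We know of no earlier substitute for the discriminant curve in the trace class. The closest phenomenon of which we are aware is Voiculescu's theorem \cite{Vo} that nuclear perturbations of commuting selfadjoint tuples produce no scattering on Lebesgue spectrum of dimension at least two.

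We show that for dissipative operators the curve survives, and that algebraic curves are replaced by graphs of \emph{operator Lipschitz functions}. There are three main results, the first two for any number of operators.
\begin{enumerate}
\item An irreducible commuting dissipative tuple with nuclear imaginary parts, in a Hilbert or Pontryagin space, is spanned by its root vectors and by invariant subspaces on each of which the joint spectrum lies on one operator Lipschitz curve (Theorem \ref{main}).
\item A selfadjoint tuple is similar, or quasi-similar, to such a tuple in a Hilbert space exactly when its spectral measure is absolutely continuous on countably many monotone pieces of such curves. Equivalently, one may use curves of the Besov class $B^1_{1,1}$ (Theorem \ref{real}). Rectifiability is not enough.
\item In every symmetrically normed ideal other than the trace class, the first result fails, even if all rectifiable curves are allowed (Theorem \ref{sharp}).
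\end{enumerate}

The main difficulty is the singular spectrum, where $\Theta$ has no useful boundary values. Nuclearity forces a gap between the singular values of $\Theta(z)$ near almost every spectral point. The gap selects a finite dimensional subspace which is nearly invariant under the pencil. After a correction, the trace of the pencil on this subspace is analytic up to an error which is quadratic in the variation of $\Theta$ and exponentially small in the gap. This trace plays the role of a branch of the discriminant curve.

\subsection{Structure of the paper}
Section 2 collects the known results that we use. Section 3 contains estimates for the characteristic function of one operator, and in Section 4 we introduce the vessels and the spectral subspaces of a tuple. Section 5 is devoted to approximately analytic functions. In Section 6 we construct the branches of the curve. The realization theorem, the Cayley--Hamilton theorem and the counterexamples are in Sections 7, 8 and 9.

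\begin{Rk}
Dissipativity cannot simply be dropped; see Remark \ref{indef}. For the singular spectrum we prove that it lies on curves, but we do not characterize the singular measures which occur on a given curve.
\end{Rk}

\subsection{Some notations}
We write $z=x+iy$. Area measure is $dm$, and $D(z,r)$ is a disk. Operators are bounded unless stated otherwise. In a Pontryagin space $\mathcal P$ of negative index $\kappa$, the inner product is $[\cdot,\cdot]_{\mathcal P}$, the adjoint is $A^{[*]}$, and $\im A=(A-A^{[*]})/2i$. Plain brackets denote commutators. For $p\in\R^d$ and a tuple $A=(A_1,\dots,A_d)$ we put
\[
s(p)=p_1+\dots+p_d,\qquad A_0=A_1+\dots+A_d .
\]

\section{Preliminaries}

\subsection{Dissipative operators}
An operator is dissipative if its imaginary part is nonnegative. In a Hilbert space, the Cayley transform of a dissipative operator with nuclear imaginary part is a weak contraction. Through this transform we use the classes $C_0$ and $C_{11}$ and the $H^\infty(\C_+)$ calculus. In particular, $A\in C_{11}$ means that for $h\ne0$ neither $e^{i\tau A}h$ nor $e^{-i\tau A^*}h$ tends to zero as $\tau\to+\infty$. Two tuples are quasi-similar if they are intertwined in both directions by injective operators with dense range. Selfadjoint tuples so intertwined in one direction are unitarily equivalent.

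\begin{theorem}[{\cite[Chapters II, III, VI, VIII]{NF}}]\label{NF}
Let $A$ be a completely non-selfadjoint dissipative operator in a Hilbert space $H$, with nuclear imaginary part.
\begin{enumerate}
\item $H$ is spanned by two hyperinvariant subspaces on which $A$ is of class $C_0$ and $C_{11}$, respectively.
\item If $A\in C_0$, its minimal function divides $\det\Theta$. If $u$ is an inner divisor of the minimal function, then $A|\ker u(A)$ has minimal function $u$, and its spectrum is that of $u$. If $u$ is the singular factor, then $\ker u(A)$ and the root vectors of the nonreal eigenvalues span $H$.
\item If $A\in C_{11}$, it is quasi-similar to multiplication by the variable on the closure of $(I-\Theta^*\Theta)^{1/2}L^2(\R,E)$, where $E$ is the space in which $\Theta$ acts.
\end{enumerate}
\end{theorem}

\begin{theorem}[Krein--Langer, Azizov; see \cite{AI}]\label{Pont}
A dissipative operator in a Pontryagin space of negative index $\kappa$ has an invariant nonpositive subspace of dimension $\kappa$.
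\end{theorem}

The joint spectrum $\Sp A$ of a commuting tuple is the set of $\lambda\in\C^d$ with $|q(\lambda)|\le\|q(A)\|$ for all polynomials $q$. When it is real, it coincides with the Taylor spectrum.

\begin{theorem}[\cite{LMF,DL}]\label{calc}
Suppose that a commuting tuple satisfies $\|e^{i\tau\cdot A}\|\le Ce^{C\sqrt{|\tau|}}$ for $\tau\in\R^d$. Then $\Sp A\subset\R^d$, and Fourier inversion defines a multiplicative calculus $\varphi\mapsto\varphi(A)$ on the compactly supported Gevrey functions of order $3/2$. Its support is $\Sp A$, and $\varphi(A)=I$ if $\varphi=1$ near $\Sp A$.
\end{theorem}

\subsection{Fine limits}
\begin{definition}
A function $g\ge0$ on $\C_+$ is {\rm negligible at} $t\in\R$ if
\[
\int_{\C_+\cap D(t,1)}\frac{g(z)}{|z-t|^2}\,dm(z)<\infty .
\]
A function $v$ has {\rm fine limit} $a$ at $t$ if the indicator of $\{|v-a|>\varepsilon\}$ is negligible at $t$ for every $\varepsilon>0$.
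\end{definition}

Let $\nu\neq0$ be a finite positive measure on $\R$, and let
\begin{equation}\label{M}
M(z)=\int\frac{y\,d\nu(t)}{|z-t|^2}.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{fub}
\int_{\C_+}\frac{gM}{y}\,dm<\infty\quad\Longrightarrow\quad g\text{ is negligible at $\nu$-almost every point.}
\end{equation}
The next statement combines the Fatou--Na\"{\i}m--Doob theorem \cite[Chapter 9]{AG} with the theorem of Beurling and Dahlberg \cite{Be,Da} that a set minimally thin at $t$ has an indicator negligible at $t$.

\begin{theorem}\label{FND}
Let $u\ge0$ be superharmonic in $\C_+$, and let $\nu_u$ be the measure on $\R$ in the Herglotz representation of its greatest harmonic minorant, normalized as in \eqref{M}. Then $u/M$ has fine limit $d\nu_u/d\nu$ at $\nu$-almost every point.
\end{theorem}

\subsection{Operator Lipschitz functions}
A function $f$ on $\R$ is operator Lipschitz if $\|f(X)-f(Y)\|\le C\|X-Y\|$ for all selfadjoint $X,Y$. Such functions are differentiable everywhere; see \cite{AP}. A continuous function with compact support belongs to $B^1_{1,1}$ if
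\begin{equation}\label{besov}
\int_0^1\!\!\int_\R|f(t+h)-2f(t)+f(t-h)|\,dt\,\frac{dh}{h^2}<\infty .
\end{equation}
We write $Df(t,t')=(f(t)-f(t'))/(t-t')$.

\begin{theorem}[Peller \cite{P1,P2}]\label{Peller}
Operator Lipschitz functions belong locally to $B^1_{1,1}$. If $f\in B^1_{1,1}$ has compact support, then $Df$ is the kernel of a nuclear operator in $L^2(\R)$.
\end{theorem}

\begin{definition}
An {\rm operator Lipschitz curve} is the range of a map $c:\R\to\R^d$ with operator Lipschitz coordinates and $s(c(t))=t$. A {\rm Besov curve} is defined in the same way, with coordinates locally in $B^1_{1,1}$. A {\rm monotone piece} of the curve is a set $c(K)$, with $K$ compact, such that each $c_j$ either is constant on $K$ or has a positive derivative almost everywhere on $K$.
\end{definition}

\section{Single-operator colligations with nuclear imaginary part}

In this section $A$ is a single operator in a Hilbert space $H$. We assume that it has real spectrum and that $A-A^*=i\Phi^*\Phi$, where $\Phi:H\to E$ is a nonzero Hilbert--Schmidt operator. Put $R(z)=(A^*-z)^{-1}$. The function \eqref{Theta} is invertible in $\C_+$, and
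\begin{gather}
\|e\|^2-\|\Theta(z)e\|^2=2y\|R(z)\Phi^*e\|^2,\label{defect}\\
(A-z)^{-1}=R(z)-iR(z)\Phi^*\Theta(z)^{-1}\Phi R(z).\label{res}
\end{gather}
The function $M=-\log|\det\Theta|$ is positive and harmonic. Its expansion at infinity shows that it has the form \eqref{M}, where $\nu$ is supported on the spectrum of $A$ and
\begin{equation}\label{mass}
\|\nu\|=2\tr\im A .
\end{equation}
We call $\nu$ the \emph{determinant measure} of $A$. Let $\ell_1(z)\ge\ell_2(z)\ge\dots\ge0$ be the eigenvalues of $-\frac12\log\Theta(z)^*\Theta(z)$. They are locally Lipschitz and their sum is $M$. In particular,
\begin{equation}\label{inv}
\|\Theta(z)^{-1}\|\le e^{M(z)}\le e^{\|\nu\|/y}.
\end{equation}

We shall use several times that
\begin{equation}\label{riesz}
u\text{ subharmonic},\ |u|\le CM\quad\Longrightarrow\quad\int_{\C_+}y\,\Delta u\le2\pi C\|\nu\|.
\end{equation}
Indeed, the Green potential in the Riesz decomposition of $CM-u$ is at most $2CM$. Evaluate it at $ir$, multiply by $r$, and let $r\to\infty$ using Fatou's lemma. Taking $u=e^{-cM}-1$ gives
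\begin{equation}\label{gradM}
\int_{\C_+}ye^{-cM}|\nabla M|^2\,dm<\infty\qquad(c>0).
\end{equation}

\subsection{The singular values of the characteristic function}
\begin{lem}\label{lyap}
At $\nu$-almost every $t$, the function $1/M$ has a finite fine limit, the functions $\ell_k/M$ have fine limits $\lambda_1(t)\ge\lambda_2(t)\ge\dots\geq0$ with sum $1$, and the functions $y^2|\nabla(\ell_k/M)|^2$ are negligible.
\end{lem}

\begin{proof}
The first claim is Theorem \ref{FND} with $u=1$. The function
\[
U_n=\ell_1+\dots+\ell_n=\log\|\wedge^n\Theta^{-1}\|
\]
is subharmonic, and $M-U_n$ decreases to zero. The boundary measures of $M-U_n$ are thus dominated by $\nu$ and decrease to zero. By Theorem \ref{FND}, the functions $v_n=U_n/M$ have fine limits almost everywhere, and these increase to $1$. Finally,
\[
\Delta(U_n^2/M)=2v_n\Delta U_n+2M|\nabla v_n|^2\ge2M|\nabla v_n|^2
\]
in the sense of distributions, and $0\le U_n^2/M\le M$. Now apply \eqref{riesz} and \eqref{fub}.
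\end{proof}

\subsection{The graph of the characteristic function}\label{graph}
Fix $\beta>0$ and put $\theta=(\det\Theta)^\beta$ and $T=\Theta/\theta$, so that $|\theta|=e^{-\beta M}$. The graph $\mathcal G(z)\subset E\oplus E$ of $T(z)$ is the range of the analytic idempotent $F(z)$ below, and the orthogonal projection onto it is $\Pi(z)$:
\begin{equation}\label{KS}
F=\begin{pmatrix}I&0\\T&0\end{pmatrix},\qquad\Pi=F(I+F-F^*)^{-1}.
\end{equation}
Put $\Pi^\perp=I-\Pi$. We call an operator $N$ \emph{upper} at $z$ if it annihilates $\mathcal G(z)$ and has range in $\mathcal G(z)$, that is, if $NF=0$ and $FN=N$. Differentiating $\Pi F=F$ and $F\Pi=\Pi$, we see that $\db\Pi$ and $\db^2\Pi$ are upper, and that
\begin{equation}\label{dPi}
\|\db\Pi\|=\|\partial\Pi\|=\|(I+TT^*)^{-1/2}T'(I+T^*T)^{-1/2}\|.
\end{equation}

\begin{lem}\label{energy}
For every $c>0$ we have $\int_{\C_+}ye^{-cM}\|\partial\Pi\|^2\,dm<\infty$.
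\end{lem}

\begin{proof}
For a constant $a>0$ let $Z_a=a(a^2+\Theta\Theta^*)^{-1/2}\Theta'(a^2+\Theta^*\Theta)^{-1/2}$. Direct differentiation gives
\[
\tr Z_a^*Z_a=\partial\db\log\det\frac{a^2+\Theta^*\Theta}{a^2+1}.
\]
The logarithm lies between $-2M$ and $0$. So by \eqref{riesz}, $\int y\|Z_a\|^2dm$ is bounded independently of $a$. Changing $a$ by a bounded factor changes $\|Z_a\|$ by a bounded factor. Since $T'=\Theta'/\theta-(\theta'/\theta)T$ and $|\theta'/\theta|=\beta|\nabla M|$, formula \eqref{dPi} gives
\[
\|\partial\Pi\|\lesssim\|Z_{e^{-k}}\|+|\nabla M|\qquad\text{where }k\le\beta M<k+1.
\]
Sum over $k\geq0$ with the weights $e^{-ck/\beta}$, and use \eqref{gradM}.
\end{proof}

The next lemma is an instance of the usual small energy estimate for holomorphic maps.

\begin{lem}\label{eps}
There is $\varepsilon_0>0$ with the following property. If $r<y$ and $\mathcal E=\int_{D(z,r)}\|\partial\Pi\|^2dm\le\varepsilon_0$, then $r\|\partial\Pi(z)\|+r^2\|\db^2\Pi(z)\|\lesssim\sqrt{\mathcal E}$.
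\end{lem}

\begin{proof}
Let $z_1$ maximize $(r-|\zeta-z|)\|\partial\Pi(\zeta)\|$ on the disk. Put $a=\|\partial\Pi(z_1)\|$, which we may assume positive, and $\rho=(r-|z_1-z|)/2$. Then $\|\partial\Pi\|\le2a$ on $D(z_1,\rho)$. Let $\rho_1=\min(\rho,1/(10a))$. On $D(z_1,\rho_1)$ we have $\|\Pi-\Pi(z_1)\|\le2/5$. So there $\mathcal G$ is the graph of an analytic contraction $Z:\mathcal G(z_1)\to\mathcal G(z_1)^\perp$, and $\|Z'\|\asymp\|\partial\Pi\|$ as in \eqref{dPi}.

As $\|Z'\|^2$ is subharmonic, $a^2\rho_1^2\lesssim\mathcal E$. For small $\varepsilon_0$ this forces $\rho_1=\rho$. Hence $r\|\partial\Pi\|\lesssim\sqrt{\mathcal E}$ on $D(z,r/2)$. On this disk $\mathcal G$ is therefore the graph over $\mathcal G(z)$ of an analytic function of norm $O(\sqrt{\mathcal E})$, and Cauchy's estimates finish the proof.
\end{proof}

\section{Vessel theory for nuclear dissipative tuples}

\subsection{The principal subspace}
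\begin{definition}
A {\rm nuclear dissipative tuple} in a Pontryagin space $\mathcal P$ is a commuting tuple $A=(A_1,\dots,A_d)$ of dissipative operators with nuclear imaginary parts. Its {\rm principal subspace} is the smallest closed invariant subspace containing the ranges of all $\im A_j$. The tuple is {\rm irreducible} if this subspace is $\mathcal P$.
\end{definition}

\begin{lem}\label{irr}
Put $Y_j=\im A_j$ for $0\le j\le d$. The orthogonal companion of the principal subspace is $\mathcal S=\bigcap_{k\ge0}\ker Y_0A_0^k$. In particular, in a Hilbert space, $A$ is irreducible if and only if $A_0$ is completely non-selfadjoint.
\end{lem}

\begin{proof}
Since $0\le Y_j\le Y_0$, we have $\ker Y_0\subset\ker Y_j$. Commutativity gives
\[
Y_0A_j-A_j^{[*]}Y_0=Y_jA_0-A_0^{[*]}Y_j.
\]
Hence $\mathcal S$ is invariant under every $A_j$, and $A_j=A_j^{[*]}$ on $\mathcal S$. So $\mathcal S$ is the largest subspace which is annihilated by all $Y_j$ and invariant under all $A_j^{[*]}$. This is the orthogonal companion in question.
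\end{proof}

In the rest of this section $A$ acts in a Hilbert space $H$.

\subsection{The vessel and its characteristic function}\label{vessel}
Write $2Y_0=\Phi^*\Phi$, where $\Phi:H\to E$ has dense range. Then $2Y_j=\Phi^*\sigma_j\Phi$ with $0\le\sigma_j\le I$. Fix $j$ and write $\sigma=\sigma_j$. The operator
\[
\Phi^*(\Phi A_j-\sigma\Phi A_0)=-i(A_j^*A_0-A_0^*A_j)
\]
is selfadjoint. Therefore $\gamma_0\Phi=\Phi A_j-\sigma\Phi A_0$ defines a symmetric, possibly unbounded, operator $\gamma_0$ on $\ran\Phi$. We replace $E$ by $E\oplus E$, extend $\Phi$ and $\sigma$ by zero, and choose a selfadjoint extension $\widetilde\gamma$ of $\gamma_0\oplus(-\gamma_0)$. With $\gamma=\widetilde\gamma+i[\sigma,\Phi\Phi^*]$ we obtain the vessel conditions (compare \cite{KLMV,SV})
\[
\widetilde\gamma\Phi=\Phi A_j-\sigma\Phi A_0,\qquad\gamma\Phi=\Phi A_j^*-\sigma\Phi A_0^*.
\]
Let $R$ and $\Theta$ be associated with $A_0$. The adjoint of the first condition gives
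\begin{equation}\label{eig}
R(z)\Phi^*(z\sigma+\widetilde\gamma)=A_j^*R(z)\Phi^*-\Phi^*\sigma
\end{equation}
on the common domain of $\gamma$ and $\widetilde\gamma$. The second gives $(z\sigma+\gamma)\Phi R(z)=\Phi A_j^*R(z)-\sigma\Phi$. Since $\ran\Phi$ lies in the domain, $\Theta(z)$ preserves it, and the two identities yield
\begin{equation}\label{inter}
\Theta(z)(z\sigma+\widetilde\gamma)=(z\sigma+\gamma)\Theta(z).
\end{equation}

\subsection{Spectral subspaces}\label{spsub}
Assume that $A_0$ has real spectrum. Then so has each $A_j$. Indeed, a nonreal spectral point of $A_j$ is an eigenvalue of finite multiplicity, and a joint eigenvector in its eigenspace would give a nonreal eigenvalue of $A_0$. By \eqref{res} and \eqref{inv} applied to $A_j$, we have $\|(A_j-z)^{-1}\|\le Ce^{C/|y|}$. Integration over a contour at distance $|\tau|^{-1/2}$ from the spectrum shows that Theorem \ref{calc} applies. For compact $X\subset\R^d$ put
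\[
H(X)=\{h:\ \varphi(A)h=0\text{ whenever }X\cap\supp\varphi=\emptyset\}.
\]
This is a closed invariant subspace, and $\Sp(A|H(X))\subset X$. Moreover, $\varphi(A)H\subset H(\supp\varphi)$, and $\varphi(A)=I$ on $H(X)$ if $\varphi=1$ near $X$. If $X_k$ decreases to $X$, then $H(X_k)$ decreases to $H(X)$. The calculus is compatible with restrictions, quotients and intertwining operators.

\section{Boundary values of approximately analytic functions}

The purpose of this section is to prove the following result. It is in the spirit of Dyn'kin's pseudoanalytic extensions \cite{Dy}, but the function $w$ is defined only outside an irregular exceptional set.

\begin{theorem}\label{approx}
Let $\chi:\C_+\to[0,1]$ be locally Lipschitz. Let $w$ be smooth near $\supp\chi$, with $|\im w|\le Cy$. Let $f$ be a real function on a compact set $\Sigma\subset\R$, and assume that $w(z)\to f(t)$ whenever $z\to t\in\Sigma$ within $\supp\chi$. Put
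\begin{equation}\label{g}
g=\mathbf 1_{\{\chi<1\}}+y|\nabla\chi|+\chi|\db w|.
\end{equation}
Then the points of $\Sigma$ at which $g$ is negligible are covered by countably many compact sets, on each of which $f$ agrees with a real operator Lipschitz function on $\R$.
\end{theorem}

We need two lemmas. The last step in the first one is the argument of Arazy, Barton and Friedman \cite{ABF}.

\begin{lem}\label{ext}
Let $W$ be a Lipschitz function on $\C$ with compact support, and let $K\subset\R$ be compact. If $\int|\db W||z-t|^{-2}dm$ is bounded for $t\in K$, then $W|K$ extends to an operator Lipschitz function on $\R$.
\end{lem}

\begin{proof}
Let $\rho=\dist(\cdot,K)$, and let $\widetilde\rho\le\rho/8$ be a regularized distance: $\widetilde\rho\asymp\rho$ and $|\nabla^k\widetilde\rho|\lesssim\rho^{1-k}$ off $K$. Put
\[
W_1(z)=\int W(z+\widetilde\rho(z)\zeta)\,b(\zeta)\,dm(\zeta),
\]
where $b$ is smooth, radial, supported in the unit disk and of integral one. This averaging reproduces analytic functions. On $D(z,\rho(z)/2)$, the function $W$ is an analytic function plus the Cauchy transform of the restriction of $\db W$ to the disk. Hence
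\[
|\db W_1|+\rho|\nabla\db W_1|\lesssim q\lesssim1,
\]
where $q(z)$ is the mean of $|\db W|$ over that disk.

Let $W_2=W_1+2iy\,\db W_1$ off $K$, and $W_2=W$ on $K$. This is a Lipschitz function with compact support, and $|\db W_2|=|2y\,\db^2W_1|\lesssim q|y|/\rho$. Let $t\in\R$, and let $t_0$ be a nearest point of $K$. The integral of $|\db W_2||z-t|^{-2}$ over $D(t,\rho(t)/2)$ is $O(1)$. Outside this disk $|z-t_0|\le3|z-t|$, and by Fubini's theorem
\[
\int\frac{q\,dm}{|z-t_0|^2}\lesssim\int\frac{|\db W|\,dm}{|z-t_0|^2}.
\]
So $\int|\db W_2||z-t|^{-2}dm$ is bounded for all real $t$. For selfadjoint $X,Y$, the Cauchy--Pompeiu formula gives, in the weak sense,
\[
W_2(X)-W_2(Y)=-\frac1\pi\int\db W_2(z)\,(z-X)^{-1}(X-Y)(z-Y)^{-1}dm(z).
\]
The Cauchy--Schwarz inequality and the spectral theorem bound this by $C\|X-Y\|$.
\end{proof}

In the setting of Theorem \ref{approx}, put $\eta(z)=y^{-2}\int_{D(z,y/2)}g\,dm$.

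\begin{lem}\label{local}
There is $\eta_0>0$ with the following property. If $\eta(z)\le\eta_0$, there are an analytic function $a_z$ on $D=D(z,y/4)$ and a set $Z\subset D\cap\{\chi=1\}$ such that $|\im a_z|\lesssim y$, $|a_z'|\lesssim1$, and
\[
m(D\setminus Z)\lesssim\eta(z)y^2,\qquad\int_Z|w-a_z|\,dm\lesssim\eta(z)y^3.
\]
\end{lem}

\begin{proof}
Rescale the variable and $w$ so that $y=1$. For $0\le\tau\le1$ we have $c\le|e^{i\tau w}|\le1/c$ on $D(z,1/2)\cap\supp\chi$, with a constant $0<c\le1$. Apply the Cauchy--Pompeiu formula to $\chi e^{i\tau w}$ times a fixed cutoff which is supported in $D(z,1/2)$ and equals $1$ on $D(z,3/8)$. We get analytic functions $G_\tau$ on $D$, continuous in $\tau$ and uniformly bounded together with their first derivatives, such that
\[
|\chi e^{i\tau w}-G_\tau|\le J\ \text{ on }D,\qquad J(\zeta)=C\int_{D(z,1/2)}\frac{g(u)}{|u-\zeta|}\,dm(u).
\]
Note that $\int_DJ\,dm\lesssim\eta(z)$. Let $Z=D\cap\{\chi=1,\ J\le c/4\}$. Then $m(D\setminus Z)\lesssim\eta(z)$.

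If $\eta_0$ is small, every point of $D$ is close to $Z$, so $|G_\tau|\ge c/2$ and $|G_0-1|\le1/2$ on $D$. Choose $\log G_\tau$ continuous on $[0,1]\times D$, with the principal value at $\tau=0$. At a point of $Z$, the number $G_\tau e^{-i\tau w}$ stays within $J/c\le1/4$ of $1$ for all $\tau$. So its principal logarithm is $\log G_\tau-i\tau w$. Thus $a_z=-i\log G_1$ satisfies $|w-a_z|\lesssim J$ on $Z$, and it has the other required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Fix $\eta_1=10^{-5}\eta_0$. For $r>0$ the set of $t\in\Sigma$ with
\begin{equation}\label{small}
\int_{\C_+\cap D(t,r)}g\,|z-t|^{-2}dm\le\eta_1
\end{equation}
is compact, by Fatou's lemma. For $r=1,\frac12,\frac13,\dots$ these sets cover the points in question. It therefore suffices to treat a compact set $K$ of diameter at most $r/100$ on which \eqref{small} holds. Fix $t_0\in K$, and let $U=\{|x-t_0|<r/10,\ 0<y<r/10\}$. For $z\in U$ and $t\in K$,
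\begin{equation}\label{box}
\frac{\eta(z)y^2}{|z-t|^2}\le3\int_{D(z,y/2)}\frac{g(\zeta)\,dm(\zeta)}{|\zeta-t|^2}\le3\eta_1.
\end{equation}

\setcounter{Step}{0}
\begin{Step} We remove the points at which Lemma \ref{local} does not apply.\end{Step}
Call $z\in U$ bad if $\eta(z)>\eta_0$. By \eqref{box}, a bad point satisfies $y\le\dist(z,K)/100$. Put
\[
h(u)=\sup_{z\text{ bad}}(2y-|u-x|)_+,\qquad\Omega=\{z\in U:\ y>h(x)\},
\]
with $h=0$ if there are no bad points. The function $h$ is $1$-Lipschitz, is at most $r/100$, and vanishes on $K$. The domain $\Omega$ has no bad points, and any two of its points are joined in $\Omega$ by a path of length comparable to their distance.

Choose a maximal family of bad points $z_k$ with disjoint disks $D(z_k,y_k/2)$. Up to a null set, the disks $D(z_k,11y_k)$ cover $U\setminus\Omega$. Summing the first inequality in \eqref{box}, we obtain
\begin{equation}\label{tents}
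\int_{U\setminus\Omega}\frac{dm}{|z-t|^2}\lesssim\sum_k\frac{y_k^2}{|z_k-t|^2}\lesssim1\qquad(t\in K).
\end{equation}

\begin{Step} We patch the local analytic functions.\end{Step}
Let $z,z'\in\Omega$ with $|z-z'|\le y/10$. On $D(z,y/8)$ the function $a_z-a_{z'}$ has a bounded derivative. If $\eta_0$ is small, it is $O(y)$ at some point, by Lemma \ref{local}, and hence on the whole disk. By the same lemma, its mean modulus there is $O(y(\eta(z)+\eta(z')))$. By analyticity,
\begin{equation}\label{neigh}
|a_z-a_{z'}|\lesssim y(\eta(z)+\eta(z'))\quad\text{on }D(z,y/16).
\end{equation}
Now choose new points $z_k\in\Omega$ such that the disks $D(z_k,y_k/50)$ cover $\Omega$ and the disks $D(z_k,y_k/2)$ have bounded overlap. Take a partition of unity $\varphi_k$ on $\Omega$, with $\supp\varphi_k\subset D(z_k,y_k/25)$ and $|\nabla\varphi_k|\lesssim1/y_k$. Put $W=\sum\varphi_ka_{z_k}$. Then $|\im W|\lesssim y$. By \eqref{neigh} and \eqref{box}, $\nabla W$ is bounded and
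\begin{equation}\label{dini}
\int_\Omega\frac{|\db W|\,dm}{|z-t|^2}\lesssim\sum_k\frac{\eta(z_k)y_k^2}{|z_k-t|^2}\lesssim1\qquad(t\in K).
\end{equation}

\begin{Step} We extend $W$.\end{Step}
Put $W(\overline z)=\overline{W(z)}$. Since $|\im W|\lesssim y$, the function $W$ is Lipschitz on the union of $\Omega$ and its reflection. Extend it to a Lipschitz function on $\C$ with compact support. By \eqref{tents} and \eqref{dini}, Lemma \ref{ext} applies.

For $t\in K$ and small $y$, we have $t+iy\in\Omega$. By Lemma \ref{local} and \eqref{neigh}, there is $\zeta\in\supp\chi$ with $|\zeta-t|+|w(\zeta)-W(t+iy)|\lesssim y$. Hence $W(t)=f(t)$. It remains to take the real part of the extension given by Lemma \ref{ext}.
\end{proof}

\section{The branches of the discriminant curve}

We first treat a tuple whose joint spectrum is a graph. No regularity of the graph is assumed.

\begin{theorem}\label{branch}
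Let $A$ be an irreducible nuclear dissipative tuple in a nonzero Hilbert space. Assume that $A_0$ has real spectrum $\Sigma$ and that $s$ is injective on $\Sp A$. Then the determinant measure $\nu$ of $A_0$ is carried by countably many compact sets $K$ such that $\Sp A\cap s^{-1}(K)$ lies on an operator Lipschitz curve.
\end{theorem}

\begin{proof}
Fix $j$. For $t\in\Sigma$, let $f(t)$ be the $j$-th coordinate of the point of $\Sp A$ above $t$. It suffices to cover $\nu$-almost all of $\Sigma$ by countably many compact sets on which $f$ agrees with real operator Lipschitz functions. Indeed, we can then intersect the sets obtained for $j<d$ and define $c_d$ by $s(c(t))=t$. We use the vessel of Section \ref{vessel} and verify the hypotheses of Theorem \ref{approx} in several steps.

\setcounter{Step}{0}
\begin{Step} Construction of $\chi$.\end{Step}
By Lemma \ref{lyap}, for $\nu$-almost every $t$ there are $n\ge1$ and positive rationals $\beta,\delta$ such that
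\[
\lambda_n(t)\ge\beta+4\delta,\qquad\lambda_{n+1}(t)\le\beta-4\delta,
\]
and the fine limit of $1/M$ at $t$ is at most $1/(4\delta)$. There are countably many triples $(n,\beta,\delta)$. We fix one and denote the corresponding set of points by $\Sigma'$. Constants may depend on the triple. Let
\[
\mathcal O=\{\ell_n/M-\beta>\delta,\ \ \beta-\ell_{n+1}/M>\delta,\ \ M>\delta\}.
\]
Take a smooth $\psi:\R\to[0,1]$ equal to $0$ on $(-\infty,2\delta]$ and to $1$ on $[3\delta,\infty)$, and put
\[
\chi=\psi(\ell_n/M-\beta)\,\psi(\beta-\ell_{n+1}/M)\,\psi(M).
\]
Then $\supp\chi\subset\mathcal O$, and $\mathbf 1_{\{\chi<1\}}$ is negligible on $\Sigma'$. By Lemma \ref{lyap}, \eqref{gradM} and \eqref{fub}, $y^2|\nabla\chi|^2$ is negligible $\nu$-almost everywhere. Since $y|\nabla\chi|\le y^2|\nabla\chi|^2+\mathbf 1_{\{\chi<1\}}$ almost everywhere, the first two terms of \eqref{g} are negligible at $\nu$-almost every point of $\Sigma'$.

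\begin{Step} Correction of the graph projection.\end{Step}
Let $F$ and $\Pi$ be as in Section \ref{graph}. On $E\oplus E$ put
\[
P=I\oplus0,\qquad S=\sigma\oplus\sigma,\qquad L(z)=zS+(\widetilde\gamma\oplus\gamma).
\]
Clearly $P$ commutes with $L(z)$, and by \eqref{inter} so does $F(z)$. The operators which preserve the domain of $L(0)$ and have a bounded commutator with it form a Banach $*$-algebra $\mathfrak B$, with norm $\|N\|+\|[N,L(0)]\|$. They are the operators for which $e^{i\tau L(0)}Ne^{-i\tau L(0)}$ is Lipschitz in $\tau$, so $\mathfrak B$ is closed under inversion. Since $[F,L(0)]=-z[F,S]$, formula \eqref{KS} shows that $\Pi$ is smooth with values in $\mathfrak B$. This justifies the computations below when $\gamma$ is unbounded.

We have $\Pi^\perp L(z)\Pi=0$ and, taking adjoints, $\Pi L(\overline z)\Pi^\perp=0$, where $\Pi=\Pi(z)$. Therefore
\begin{equation}\label{comm}
[\Pi,L]=2iy\,\Pi S\Pi^\perp .
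\end{equation}
Let $0\le b\le1$ be smooth, equal to $1$ on $D(0,1/4)$ and supported in $D(0,1/2)$. Define
\[
\mathcal E_1(z)=\int b\Big(\frac{\zeta-z}y\Big)\|\partial\Pi(\zeta)\|^2dm(\zeta),\qquad\mathcal E_2(z)=\int_{D(z,y/2)}\|\partial\Pi\|^2dm.
\]
Then $\mathcal E_1$ is smooth, $\mathcal E_1\le\mathcal E_2$ and $y|\nabla\mathcal E_1|\lesssim\mathcal E_2$. Let $0<\varepsilon<\varepsilon_0/2$, to be fixed in Step 3. Let $\omega\in[0,1]$ be a smooth function of $\mathcal E_1$, equal to $1$ where $\mathcal E_1\le\varepsilon$ and to $0$ where $\mathcal E_1\ge2\varepsilon$. Put
\[
\Pi_1=\Pi+2iy\,\omega\,\db\Pi .
\]
By Lemma \ref{eps}, $\|\Pi_1-\Pi\|\le C\sqrt\varepsilon$ with an absolute constant $C$. As $L$ is analytic and $\db(2iy)=-1$, we obtain from \eqref{comm}
\begin{align*}
\db\Pi_1&=(1-\omega)\db\Pi+2iy\,(\db\omega\,\db\Pi+\omega\,\db^2\Pi),\\
[\Pi_1,L]&=(1-\omega)\,2iy\,\Pi S\Pi^\perp+\omega\,(2iy)^2\,\db(\Pi S\Pi^\perp).
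\end{align*}
Both operators are upper, because the relations $NF=0$ and $FN=N$ are preserved by $\db$. We claim that
\begin{equation}\label{quad}
\|[\Pi_1,L]\|\lesssim y,\qquad\|\db\Pi_1\|\,\|[\Pi_1,L]\|\lesssim y^2\|\partial\Pi\|^2+\mathcal E_2 .
\end{equation}
The first inequality follows from Lemma \ref{eps}. Where $\mathcal E_1<\varepsilon$, the same lemma bounds the two factors in the second by $C\sqrt{\mathcal E_1}/y$ and $Cy\sqrt{\mathcal E_1}$. Elsewhere $\mathcal E_2\ge\varepsilon$, and so
\[
y\|\db\Pi_1\|\lesssim y\|\partial\Pi\|+\mathcal E_2+1\lesssim y^2\|\partial\Pi\|^2+\mathcal E_2 .
\]

\begin{Step} Construction of $w$.\end{Step}
Let $z\in\mathcal O$. The singular value decomposition of $T(z)$ splits $E\oplus E$ into orthogonal planes, one for each singular value $a$. On such a plane
\[
\Pi+P-I=\frac1{1+a^2}\begin{pmatrix}1&a\\a&-1\end{pmatrix},
\]
with eigenvalues $\pm(1+a^2)^{-1/2}$. Exactly $n$ singular values are at most $e^{-\delta M}$, and the others are at least $e^{\delta M}$. Hence
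\begin{equation}\label{r}
\|\Pi^\perp P\Pi\|=\sup_a\frac a{1+a^2}\le e^{-\delta M}.
\end{equation}
Since $M>\delta$, the circle $\mathcal C=\{|\zeta-1|=1-2^{-1/2}\}$ stays at a fixed positive distance $d_0$ from the spectrum of $\Pi+P-I$, and it surrounds exactly $n$ eigenvalues. Let $Q^0$ be the corresponding spectral projection. Put
\[
V=\Pi_1+P-I,\qquad Q=\frac1{2\pi i}\oint_{\mathcal C}(\zeta-V)^{-1}d\zeta .
\]
We fix $\varepsilon$ so small that $\|\Pi_1-\Pi\|\le d_0/4$ and $\|Q-Q^0\|\le1/10$. Then $Q$ is an idempotent of rank $n$, smooth with values in $\mathfrak B$. The ranges of $Q$ and $Q^*$ therefore lie in the domain of $L$, and have local bases which are smooth in the graph norm. So
\[
w(z)=\frac1n\tr L(z)Q(z)
\]
is smooth in $\mathcal O$. With the notation $\mathcal K_V(N)=\frac1{2\pi i}\oint_{\mathcal C}(\zeta-V)^{-1}N(\zeta-V)^{-1}d\zeta$, we have
\begin{equation}\label{KV}
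[Q,L]=\mathcal K_V([\Pi_1,L]),\qquad\db Q=\mathcal K_V(\db\Pi_1).
\end{equation}

\begin{Step} We show that $|\im w|\lesssim y$, and that $w(z)\to f(t)$ as $z\to t\in\Sigma$ in $\mathcal O$.\end{Step}
The number $w$ is the mean of the eigenvalues of $QL|\ran Q$. Let $\alpha$ be one of them, with unit eigenvector $v=(e,e')$. Then $(L-\alpha)v=-[Q,L]v=O(y)$. Pairing with $v$ gives $|\im\alpha|\lesssim y$. Also $(z\sigma+\widetilde\gamma-\alpha)e=O(y)$.

Let $E_n$ be spanned by the eigenvectors of $\Theta^*\Theta$ which correspond to $\ell_1,\dots,\ell_n$. By the matrix in Step 3, the projection of a unit vector of $\ran Q^0$ onto $E_n\oplus0$ has norm at least $2^{-1/2}$. So the projection of $e$ onto $E_n$ has norm at least $1/2$. Since $\ell_n\ge\delta^2$, formula \eqref{defect} shows that $h=R(z)\Phi^*e$ satisfies $\|h\|^2\gtrsim1/y$. It also shows that $\|R(z)\Phi^*\|^2\le1/(2y)$. Using \eqref{eig}, we get for $y\le1$
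\begin{align*}
(A_0^*-z)h&=\Phi^*e=O(1),\\
(A_j^*-\alpha)h&=R(z)\Phi^*(z\sigma+\widetilde\gamma-\alpha)e+\Phi^*\sigma e=O(1).
\end{align*}
Thus $\alpha$ stays bounded as $z\to t$. Each of its limit points $\alpha_0$ is real, and $(t,\alpha_0)$ is a joint approximate eigenvalue of $(A_0^*,A_j^*)$. By the projection property of the approximate point spectrum, it comes from a joint approximate eigenvalue of $A^*$, whose conjugate lies in $\Sp A$. Hence $\alpha_0=f(t)$.

\begin{Step} We estimate $\db w$.\end{Step}
Since $Q$ is idempotent, $\db Q$ is off-diagonal with respect to $Q$. Together with \eqref{KV} this gives
\begin{equation}\label{dw}
n\,\db w=\tr L\,\db Q=\tr\big([Q,L]\,[\db Q,Q]\big)
=\tr\big(\mathcal K_V([\Pi_1,L])\,[\mathcal K_V(\db\Pi_1),Q]\big).
\end{equation}
Put $r=\|\Pi^\perp P\Pi\|$. We claim that
\begin{equation}\label{gain}
|\db w|\lesssim r\,\|\db\Pi_1\|\,\|[\Pi_1,L]\|.
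\end{equation}
The last operator in \eqref{dw} has rank at most $2n$, so the claim is clear if $r\ge d_0/4$. Otherwise, replace $V$ by $V_0=V-\Pi^\perp P\Pi$ in the last expression of \eqref{dw}, including in the definition of $Q$. The operator changes by one of rank at most $4n$, whose norm is bounded by a constant times the right side of \eqref{gain}.

Now $V_0$ leaves $\mathcal G(z)$ invariant. It is within $d_0/2$ of the selfadjoint operator $\Pi+P-I$, so $\mathcal C$ lies in the unbounded component of its resolvent set. Its resolvents on $\mathcal C$ therefore leave $\mathcal G(z)$ invariant too. Since $\db\Pi_1$ and $[\Pi_1,L]$ are upper, the new operator is upper. It has finite rank and square zero, and so its trace is zero. This proves \eqref{gain}.

By \eqref{quad}, \eqref{r} and \eqref{gain},
\[
\chi|\db w|\lesssim e^{-\delta M}\big(y^2\|\partial\Pi\|^2+\mathcal E_2\big).
\]
By Harnack's inequality, $M\asymp M(z)$ on $D(z,y/2)$. Fubini's theorem and Lemma \ref{energy} now give, for some $c>0$,
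\[
\int_{\C_+}\chi|\db w|\,\frac My\,dm\lesssim\int_{\C_+}ye^{-cM}\|\partial\Pi\|^2dm<\infty .
\]
So by \eqref{fub} and Step 1, the function \eqref{g} is negligible at $\nu$-almost every point of $\Sigma'$. Theorem \ref{approx} completes the proof.
\end{proof}

\section{Realization of absolutely continuous joint spectra}

The joint spectral measures of the tuples which are quasi-similar to selfadjoint ones are described in the following theorem. There is no restriction on the multiplicity.

\begin{theorem}\label{real}
Let $N$ be a commuting $d$-tuple of selfadjoint operators in a separable Hilbert space, with scalar spectral measure $\mu$. The following are equivalent:
\begin{enumerate}
\item $N$ is similar to an irreducible nuclear dissipative tuple in a Hilbert space.
\item $N$ is quasi-similar to such a tuple.
\item $s_*\mu$ is absolutely continuous, and $\mu$ is carried by countably many monotone pieces of operator Lipschitz curves.
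\item $s_*\mu$ is absolutely continuous, and $\mu$ is carried by countably many monotone pieces of Besov curves.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (3) implies (4) by Theorem \ref{Peller}. In Steps 1 and 2 we assume (2). Let $A$ be the tuple, and let $A_jJ=JN_j$, where $J$ is injective with dense range. Quasi-similarity implies that $A_0\in C_{11}$. So $A_0$ has real spectrum, and $s_*\mu$ is absolutely continuous by Theorem \ref{NF}(3).

\setcounter{Step}{0}
\begin{Step} The measure $\mu$ is carried by countably many graphs.\end{Step}
Represent $N$ on a direct integral over $\mu$. The Hilbert--Schmidt operator $C=\Phi J$ has the form $Cv=\int C(p)v(p)\,d\mu(p)$, with Hilbert--Schmidt operators $C(p)$. By Lemma \ref{irr}, $C$ vanishes on no nonzero spectral subspace. So $h(p)=C(p)C(p)^*\ne0$ almost everywhere.

We have $[J^*J,N_j]=iC^*\sigma_jC$ and $[J^*J,N_0]=iC^*C$. Hence $[C^*\sigma_jC,N_0]=[C^*C,N_j]$. Compare the kernels of these operators at $(q,p)$, multiply by $C(q)$ on the left and $C(p)^*$ on the right, and take traces. For almost all $(p,q)$ we get
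\begin{equation}\label{two}
(p_j-q_j)\tr h(q)h(p)=(s(p)-s(q))\tr h(q)\sigma_jh(p).
\end{equation}
By Lusin's theorem, $\mu$ is carried by countably many compact sets $X=\supp(\mu|X)$ with the following properties: $h$ is continuous on $X$ in the Hilbert--Schmidt norm; $\tr h(q)h(p)>0$ on $X\times X$; and each $\sigma_jh$ vanishes either everywhere or nowhere on $X$. Then \eqref{two} holds on all of $X\times X$, and so $s$ is injective on $X$. As a function of $s(p)$, the coordinate $p_j$ is either constant or has the positive derivative $\tr h\sigma_jh/\tr h^2$ relative to $s(X)$.

\begin{Step} We prove (3).\end{Step}
Fix such a set $X$. Let $N'$ be the restriction of $N$ to the spectral subspace of $X$, and let $H'$ be the closure of the image of that subspace under $J$. Then $H'\subset H(X)$, so Theorem \ref{branch} applies to $A'=A|H'$. It remains to show that $s_*(\mu|X)$ is absolutely continuous with respect to the determinant measure $\nu$ of $A_0'$.

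No nonzero orbit of $e^{i\tau A_0'}$ tends to zero, since $A_0\in C_{11}$. The same holds for the adjoint semigroup, since $J$ intertwines $N_0'$ and $A_0'$ with dense range. So $A_0'\in C_{11}$, and $N_0'$ is unitarily equivalent to the multiplication operator which Theorem \ref{NF}(3) associates with $A_0'$. At almost every point where the Lebesgue density of $\nu$ vanishes, $M$ has boundary value $0$. There $\Theta$ is isometric, by \eqref{inv}. This gives the required absolute continuity.

\begin{Step} Construction of positive kernels on a Besov curve.\end{Step}
Assume (4). By the spectral theorem, $N$ is a countable direct sum of tuples of multiplication by $c(t)$ in $L^2(K)$, where $c(K)$ is a monotone piece of a Besov curve. We are free to subdivide $K$ and to discard null sets. By Theorem \ref{Peller}, there are $a\in L^2(K,\ell^2)$ and selfadjoint contractions $J_j$ such that
\[
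Dc_j(t,t')=\langle J_ja(t),a(t')\rangle
\]
almost everywhere. By Lusin's theorem we may assume that $a$ is continuous, that this identity holds for all $t\ne t'$ in $K$, and that $\langle J_ja(t),a(t)\rangle=c_j'(t)>0$ on $K$ for each nonconstant coordinate. In the rest of this step $j$ runs over those coordinates.

Fix $t_0\in K$, and put $\alpha_j=c_j'(t_0)$ and $b=a-a(t_0)$. For $\varepsilon>0$ let
\[
k(t,t')=\frac{\varepsilon\|a(t_0)\|^2+(1+\varepsilon^{-1})\langle b(t),b(t')\rangle}{\min_j\alpha_j}.
\]
This is a positive kernel, and by the Cauchy--Schwarz inequality so is $\alpha_jk+Dc_j-\alpha_j$. For small $\varepsilon$ we have $k(t,t)\le1/2$ near $t_0$. After a further subdivision we may assume this on all of $K$. Put $\mathcal T=1/(1-k)=\sum_{l\geq0}k^l$. By Schur's product theorem, the kernels $\mathcal T-1$ and
\begin{equation}\label{pos}
(Dc_j)\mathcal T=\alpha_j+(\alpha_jk+Dc_j-\alpha_j)\mathcal T
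\end{equation}
are positive.

\begin{Step} We prove (1).\end{Step}
Write $\mathcal T(t,t')=\sum_lb_l(t)\overline{b_l(t')}$, so that $\sum|b_l|^2\le2$. Let $P_-$ be the compression to $L^2(K)$ of the orthogonal projection of $L^2(\R)$ onto the Hardy space of the lower half-plane. For $0<\eta\le1$ put
\[
G=I+\eta\sum_lb_lP_-\overline{b_l},\qquad I\le G\le3I .
\]
The commutator $[P_-,c_j]$ has kernel $\frac i{2\pi}Dc_j$. So in the inner product $\langle G\cdot,\cdot\rangle$, the quadratic form of the imaginary part of multiplication by $c_j$ has kernel $\frac\eta{4\pi}(Dc_j)\mathcal T$. It is zero for a constant coordinate, and positive otherwise by \eqref{pos}.

The sum of these kernels is $\frac\eta{4\pi}\mathcal T$, whose trace is at most $\eta|K|$. As $\mathcal T-1$ is positive, the space $\mathcal S$ of Lemma \ref{irr} is orthogonal in $L^2(K)$ to all polynomials, and so it is zero. Finally, take the direct sum over the pieces, choosing the numbers $\eta$ so that the traces are summable.
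\end{proof}

\section{The generalized Cayley--Hamilton theorem}

We can now prove the counterpart of Liv\v{s}ic's theorem in the trace class.

\begin{theorem}\label{main}
Let $A$ be an irreducible nuclear dissipative $d$-tuple in a Pontryagin space $\mathcal P$. Then there are operator Lipschitz curves $\Gamma_k\subset\R^d$ and closed invariant subspaces $\mathcal P_k$, $k=1,2,\dots$, such that
\[
\Sp(A|\mathcal P_k)\subset\Gamma_k,
\]
and $\mathcal P$ is the closed span of the $\mathcal P_k$ and of the finite dimensional root subspaces of the nonreal joint eigenvalues of $A$.
\end{theorem}

Before giving the proof we treat the singular part. If the minimal function of an operator of class $C_0$ is singular inner, it has the form $\theta_\rho$, where $-\log|\theta_\rho|$ is the Poisson integral \eqref{M} of a singular measure $\rho$. The spectrum is then real. By Theorem \ref{NF}(2), $\rho$ is dominated by the determinant measure.

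\begin{lem}\label{sing}
Let $A$ be a nuclear dissipative tuple in a Hilbert space $H$, and let $A_0\in C_0$ have a singular minimal function. Then $H$ is spanned by the subspaces $H(X)$, where $X$ runs over the compact subsets of operator Lipschitz curves.
\end{lem}

\begin{proof}
For compact $X\subset\R^d$, let $\theta_{\rho_X}$ be the minimal function of $A_0|H(X)$.

\setcounter{Step}{0}
\begin{Step} Properties of the measures $\rho_X$.\end{Step}
Let $X_k$ decrease to $X$, and let $\theta_{\varrho_k}$ be the minimal function of the compression of $A_0$ to $H(X_k)\ominus H(X)$. The projections onto these spaces tend strongly to zero, and $\im A_0$ is nuclear. So by \eqref{mass},
\begin{equation}\label{cont}
\theta_{\varrho_k}(A_0)H(X_k)\subset H(X),\qquad\|\varrho_k\|\to0 .
\end{equation}
In particular $\rho_X\le\rho_{X_k}\le\rho_X+\varrho_k$, and $\rho_{X_k}\to\rho_X$ in norm.

By a partition of unity, $H(X\cup X')$ is contained in the sum of the spectral subspaces of any compact neighborhoods of $X$ and $X'$. Shrinking the neighborhoods, we obtain
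\begin{equation}\label{max}
\rho_{X\cup X'}=\max(\rho_X,\rho_{X'}).
\end{equation}
For compact $K\subset\R$, consider the kernel of $\theta_{\rho_X|K}(A_0)$ in $H(X)$. It is invariant under $A$, and the spectrum of $A_0$ on it lies in $K$. So it is contained in $H(X\cap s^{-1}(K))$. By Theorem \ref{NF}(2),
\begin{equation}\label{cut}
\rho_{X\cap s^{-1}(K)}\ge\rho_X|K .
\end{equation}

\begin{Step} If $H\ne0$, then $H(X)\neq0$ for some compact subset $X$ of an operator Lipschitz curve.\end{Step}
Start with $X_0=\Sp A$. Given $X_k$, write it as a finite union of compact sets $B_l$ of diameter at most $2^{-k}$. By \eqref{max} there are disjoint compact sets $K_l\subset\R$ such that $\rho_{B_l}=\rho_{X_k}$ on $K_l$, and the mass of $\rho_{X_k}$ outside $\bigcup K_l$ is at most $2^{-k-2}\|\rho_{X_0}\|$. Put
\[
X_{k+1}=\bigcup_l\big(B_l\cap s^{-1}(K_l)\big),\qquad X_\infty=\bigcap_kX_k .
\]
The fibers of $s$ on $X_{k+1}$ have diameter at most $2^{-k}$, so $s$ is injective on $X_\infty$. By \eqref{cut} and norm continuity, $\|\rho_{X_\infty}\|\ge\frac12\|\rho_{X_0}\|>0$.

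Apply Theorem \ref{branch} to $A|H(X_\infty)$. Its determinant measure dominates $\rho_{X_\infty}$. So there is a compact set $K$ with $\rho_{X_\infty}(K)>0$ such that $X=X_\infty\cap s^{-1}(K)$ lies on an operator Lipschitz curve. By \eqref{cut}, $H(X)\ne0$.

\begin{Step} These subspaces span $H$.\end{Step}
Let $H'$ be their closed span, and suppose that $H'\ne H$. The compression of $A$ to $H''=H\ominus H'$ satisfies the hypotheses of the lemma. By Step 2, $H''(X)\ne0$ for a compact subset $X$ of an operator Lipschitz curve. Let $X_k$ be the closed $1/k$-neighborhood of $X$. Using a function supported in $X_k$ and equal to $1$ near $X$, we see that $H''(X)$ is contained in the projection of $H(X_k)$ to $H''$.

Since $H(X)\subset H'$, it follows from \eqref{cont} that every $\theta_{\varrho_k}$ annihilates the compression of $A_0$ on $H''(X)$. As $\|\varrho_k\|\to0$, its minimal function is constant. Hence $H''(X)=0$, a contradiction.
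\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By irreducibility $\mathcal P$ is separable. So any spanning family of subspaces has a countable spanning subfamily.

\setcounter{Step}{0}
\begin{Step} Reduction to a Hilbert space.\end{Step}
If $A_0h=\lambda h$ with $h\ne0$, then $\im\lambda\,[h,h]_{\mathcal P}=[Y_0h,h]_{\mathcal P}>0$ by Lemma \ref{irr}. Let $\mathcal N$ be the linear span of the root vectors of $A_0$ for eigenvalues in the open lower half-plane. It is invariant under $A$, and it contains the subspace given by Theorem \ref{Pont}. For $0\ne h\in\mathcal N$, the vector $h_\tau=e^{i\tau A_0}h$ tends to zero as $\tau\to-\infty$. So, again by Lemma \ref{irr},
\[
[h,h]_{\mathcal P}=-2\int_{-\infty}^0[Y_0h_\tau,h_\tau]_{\mathcal P}\,d\tau<0 .
\]
Thus $\mathcal N$ is negative definite of dimension $\kappa$, and its orthogonal complement $H$ is a Hilbert space.

The compression $A'$ of $A$ to $H$ is a nuclear dissipative tuple. It is irreducible: $H$ is invariant under $A_0^{[*]}$, so a selfadjoint part of $A_0'$ would lie in $\mathcal S$. The spectrum of $A_0'$ lies in the closed upper half-plane. Hence $\mathcal N$ is a Riesz subspace of $A_0$. The complementary Riesz subspace is invariant under $A$, and on it $A$ is similar to $A'$. We may therefore assume that $\mathcal P=H$.

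\begin{Step} The Hilbert space case.\end{Step}
The root subspaces of $A_0$ for nonreal eigenvalues are finite dimensional, and they split into joint root subspaces. By Theorem \ref{NF} and Lemma \ref{sing}, it remains to treat the case $A_0\in C_{11}$.

Complete $H$ in the norm $\lim_{\tau\to\infty}\|h_\tau\|$. The operators $A_j$ extend to bounded commuting operators $N_j$ on the completion. The function $\Phi h_\tau$ is square integrable on $(0,\infty)$ and has a bounded derivative, so it tends to zero. Hence $\im\langle A_jh_\tau,h_\tau\rangle\to0$, and the $N_j$ are selfadjoint. The inclusion of $H$ intertwines $A$ and $N$, and it is injective with dense range.

The same construction for $A^*$ gives a selfadjoint tuple $N'$ and an injective operator $J$ with dense range such that $A_jJ=JN_j'$. Then $N'$ is unitarily equivalent to $N$, so $A$ is quasi-similar to $N'$. By Theorem \ref{real}, the spectral measure of $N'$ is carried by compact subsets $X_k$ of operator Lipschitz curves. The operator $J$ maps the corresponding spectral subspaces into the spaces $H(X_k)$, which therefore span $H$.
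\end{proof}

The free states of the overdetermined system associated with $A$ are $e^{i\tau\cdot A}h$. Their stability can be read off from the geometry of the joint spectrum.

\begin{cor}\label{stable}
Let $A$ be an irreducible nuclear dissipative tuple in a Hilbert space. Assume that $\Sp A$ meets every Besov curve in a set of zero length. Then $e^{i\tau\cdot A}h\to0$ for every $h$ as $\min_j\tau_j\to+\infty$.
\end{cor}

\begin{proof}
By the last proof, the $C_{11}$ part is quasi-similar to a selfadjoint tuple, whose spectrum is contained in $\Sp A$. By Theorem \ref{real} this part is zero. So $A_0\in C_0$, and $e^{irA_0}\to0$ strongly as $r\to+\infty$. Finally, $e^{i\tau\cdot A}$ is a contraction times $e^{irA_0}$ with $r=\min_j\tau_j$.
\end{proof}

\section{Sharpness of the assumptions}

We first show that the trace class is the exact range of validity of Theorem \ref{main}.

\begin{theorem}\label{sharp}
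Let $\mathfrak S$ be a symmetrically normed ideal other than the trace class. There is an irreducible commuting dissipative pair in a Hilbert space, with $\im A_1$ of rank one and $\im A_2\in\mathfrak S$, which has no eigenvalues and no nonzero invariant subspace with joint spectrum on a rectifiable curve.
\end{theorem}

\begin{proof}
Let $\phi(n)$ be the $\mathfrak S$-norm of an orthogonal projection of rank $n$. The assumption implies $\phi(n)/n\to0$; see \cite[Chapter III]{GK}. For integers $n_k$ to be chosen, put
\[
f_k(t)=-\frac{\cot\pi n_kt}{n_k},\qquad K=\{t\in[0,1]:\ \dist(n_kt,\mathbb Z)\ge4^{-k}\text{ for all }k\ge1\}.
\]
Then $|K|\ge1/3$. The kernel
\[
Df_k(t,t')=\frac1\pi\sum_{l\in\mathbb Z}\frac1{(l-n_kt)(l-n_kt')}
\]
defines a positive operator $L_k$ in $L^2(K)$. On $K$ its diagonal lies between $\pi$ and a constant $C_k$ independent of the integers $n_l$. Since $L_k=-2\pi i[P_-,f_k]$, we may also assume that $\|L_k\|$ and $\sup_K|f_k|$ are at most $C_k/n_k$. By the dominance property of symmetric norms, $\|L_k\|_{\mathfrak S}\le C_k\phi(n_k)/n_k$. Choose $n_k$ so large that $f=\sum f_k$ converges uniformly on $K$ and $L=\sum L_k$ converges in $\mathfrak S$.

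Let $A_1,A_2$ be multiplication by $t$ and $f(t)$ in $L^2(K)$, with the inner product given by $G=I+P_-$. As in the proof of Theorem \ref{real}, the imaginary parts are $\frac1{4\pi}G^{-1}\langle\cdot,1\rangle1$ and $\frac1{4\pi}G^{-1}L$. So the pair is dissipative and irreducible, and it has no eigenvalues.

Suppose that $f$ is Lipschitz on a set $K'\subset K$ of positive measure. The compression of $L$ to $L^2(K')$ is then positive with a bounded kernel, so it has finite trace. But its trace is at least $\sum_k\pi|K'|=\infty$. Hence there is no such $K'$.

A rectifiable curve is covered by countably many Lipschitz graphs over the first axis, apart from a set whose projection on this axis is null. So $(t,f(t))$ lies on a given rectifiable curve only for a null set of $t$. Since the pair is similar to the selfadjoint pair $(t,f(t))$, the theorem follows.
\end{proof}

\begin{Rk}\label{indef}
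Theorem \ref{main} is false without dissipativity, even in finite rank. Consider multiplication by the two coordinates in $L^2([0,1]^2)$, with the inner product given by $I+\langle\cdot,1\rangle1$. The imaginary parts have rank two. An invariant subspace annihilated by them is orthogonal to all polynomials, so the pair is irreducible. Yet it is similar to a selfadjoint pair with planar Lebesgue spectrum.
\end{Rk}

\begin{Rk}
Besov curves cannot be replaced by Lipschitz curves in Theorem \ref{real}. Let $f(t)=\sum_{k\ge1}k^{-1}2^{-k}\cos2^kt$, and let $K\subset[0,2\pi]$ have positive measure. The second difference $p_h$ of $f$ is a lacunary series with $\|p_h\|_2\gtrsim h/\log(1/h)$, and each fixed coefficient is $O(h^2)$. By \cite[Chapter V, \S\S6, 8]{Z},
\[
\|p_h\|_{L^2(K)}\gtrsim\|p_h\|_2\gtrsim\|p_h\|_4\qquad\text{for small }h.
\]
Put $K_h=K\cap(K+h)\cap(K-h)$. Since $|K\setminus K_h|\to0$, H\"older's inequality gives $\|p_h\|_{L^1(K_h)}\gtrsim h/\log(1/h)$. By \eqref{besov}, $f$ agrees on $K$ with no function of class $B^1_{1,1}$.

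On the other hand, $f'\in L^2$, so $f$ is Lipschitz on some compact set $K$ of positive measure. For small $\varepsilon>0$, the points $(t/2+\varepsilon f(t),\,t/2-\varepsilon f(t))$, $t\in K$, form a set of positive length on an increasing Lipschitz curve. This set meets every Besov curve in zero length, so it carries no absolutely continuous joint spectrum of an irreducible nuclear dissipative pair.
\end{Rk}

\end{document}
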